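\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{invariant}[lemma]{Invariant}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\allowdisplaybreaks

\newcommand{\perr}{p_{\mathrm{err}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\h}[1]{\mathrm{H}(#1)}
\newcommand{\mi}[2]{\mathrm{I}(#1\,;\,#2)}
\newcommand{\kl}[2]{D_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand{\SetDisjointness}{\textsf{SetDisjointness}}
\newcommand{\SetIntersection}{\textsf{SetIntersection}}
\newcommand{\EqualityTesting}{\textsf{EqualityTesting}}
\newcommand{\ExistsEqual}{\textsf{ExistsEqual}}
\newcommand{\Saglam}{Sa\u{g}lam}

\begin{document}

\title{A Short Proof of the Round--Communication--Error Tradeoff\\
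for Multiple Equality Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alice and Bob each hold a vector of length $k$ and want to know whether the
vectors agree in some coordinate. Huang, Pettie, Zhang, and Zhang proved that
doing so in $r$ rounds with error probability $2^{-E}$ takes
$\Omega(Ek^{1/r})$ bits of communication. The same bound follows for Multiple
Equality Testing, Set Disjointness, and Set Intersection.

We give a much shorter proof of this theorem.
\begin{itemize}
\item The proof repeats one operation: just before a message is delivered,
the receiver's input is resampled outside a small set of coordinates. The
analysis is the chain rule for entropy. No messages or inputs are discarded
as atypical.
\item One argument handles all $k$, $r$, and $E$, and it invokes no other
communication lower bound.
\item The constants are explicit. Over an alphabet of size at least $k2^E$,
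the communication is at least $\frac14(E-3)\lfloor k^{1/r}\rfloor$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sect:intro}

A randomized two-party protocol is measured by the number of bits it sends,
the number of rounds it takes, and its probability of error. This paper
concerns the way these three quantities constrain one another in the
following problems.

\begin{description}
\item[$\EqualityTesting$ and $\ExistsEqual$.]
The inputs are vectors $x,y\in[t]^k$. $\EqualityTesting$ asks for the set of
all $i$ with $x_i=y_i$, and $\ExistsEqual$ asks only whether this set is
nonempty.
\item[$\SetIntersection$ and $\SetDisjointness$.]
The inputs are sets $A,B$ of at most $k$ elements each. $\SetIntersection$
asks for $A\cap B$, and $\SetDisjointness$ asks only whether it is empty.
\end{description}

We write the error probability as $\perr=2^{-E}$. The alphabet is regarded as
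large; by hashing, every larger alphabet reduces to one of size
$t=\Theta(k/\perr)$. A protocol for any of the four problems solves
$\ExistsEqual$ at the same cost (for the set problems, take
$A=\{(i,x_i)\}_{i}$ and $B=\{(i,y_i)\}_{i}$), so that is the problem to bound
from below.

\paragraph{History.}
With unlimited rounds, $\SetDisjointness$ needs $\Omega(k)$
bits~\cite{KS92,Raz92}. \Saglam{} and Tardos~\cite{ST13} showed that $r$-round
protocols for $\ExistsEqual$ with constant error need $\Omega(k\log^{(r)}k)$
bits, where $\log^{(r)}$ is the iterated logarithm. Brody et
al.~\cite{BCKWY16} obtained that bound independently for error $1/\poly(k)$.
Huang, Pettie, Zhang, and Zhang~\cite{HPZZ21} let the error vary freely and
proved the lower bound $\Omega(Ek^{1/r})$. They also gave a matching protocol
for $\ExistsEqual$ when $E\ge k$.

The proof in~\cite{HPZZ21} is the only one we know of. It consists of eight
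lemmas. In every round it discards bad messages twice and filters the
receiver's input distribution twice, in order to keep pointwise control of
probability ratios. It must then bound the entropy lost to this filtering, on
every subset of the surviving coordinates. Passing from $\EqualityTesting$ to
$\ExistsEqual$ takes a further round-by-round argument. Finally, the
calculation needs $r\le(\log k)/6$ and $E=\Omega(k^{1-1/r}+\log k)$, and the
other cases are referred to an $\Omega(k)$ bound adapted
from~\cite{KS92,Raz92}, to~\cite{ST13}, and to the $\Omega(E)$ bound for a
single equality test.

\subsection{Contributions}

We reprove the lower bound of~\cite{HPZZ21}, for all four problems and all
values of the parameters, with none of these steps. The simplification comes
from measuring distance to the hard distribution by Kullback--Leibler
divergence, and converting it to a probability only once, at the end. The
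divergence in question is just a deficit of entropy, and a short lemma
(Lemma~\ref{lem:resample}) shows how resampling one input makes up that
deficit.

Several ingredients are borrowed. From~\cite{HPZZ21} we take the overall plan:
keep the two inputs in agreement on a set of coordinates that shrinks by a
factor $k^{1/r}$ per round. Passing to a block about which little has been
revealed is the usual step in round elimination~\cite{MNSW98,SV08}.
Conditionally independent copies are a standard device in entropy
arguments~\cite{ZY98}, and \Saglam~\cite{Sag18} analyzes specially built random
walks by their divergence to get lower bounds for Hamming distance. The sum
that we charge to the protocol is the information that messages give to their
receivers. Hadar et al.~\cite{HLPS19}, following Liu, Cuff, and
Verd\'u~\cite{LCV17}, use such a sum to compare correlated and independent
inputs. Our construction ends with two inputs for one party and one for the
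other, like the triples counted in the one-round proof of~\cite{ST13}. What we
add is the resampling process and its exact entropy accounting.

\paragraph{Organization.}
Section~\ref{sect:prelim} fixes the model and lists the textbook facts we
use. Section~\ref{sect:lb} states and proves the lower bound.
Section~\ref{sect:conclusion} mentions two questions that the proof does not
answer.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notational Conventions}

Logarithms have base 2, and $[t]=\{1,\ldots,t\}$. For a vector $x$ and an
index set $S$, we write $x_S$ for the restriction of $x$ to $S$. All random
variables take finitely many values.

\subsection{Information Theory}

We use entropy $\mathrm{H}$, mutual information $\mathrm{I}$, and the
divergence $\kl{\nu}{\mu}=\sum_a\nu(a)\log\frac{\nu(a)}{\mu(a)}$;
see~\cite{CT06}. Besides the chain rule and the fact that conditioning cannot
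increase entropy, we need two standard inequalities.

\begin{fact}\label{fac:superadd}
If $Z_1,\ldots,Z_n$ are independent, then
$\sum_b\mi{Z_b}{T}\le\mi{Z_1,\ldots,Z_n}{T}$ for every $T$.
\end{fact}

\begin{fact}\label{fac:event}
If some event has probability at least $1/2$ under $\nu$ and at most
$\delta<1/2$ under $\mu$, then
$\kl{\nu}{\mu}\ge\frac12\log\frac{1}{4\delta(1-\delta)}$.
\end{fact}

The first is subadditivity of $\h{\cdot\mid T}$. For the second, apply the
data processing inequality to the indicator of the event. The divergence of a
coin of bias $q\ge1/2$ from a coin of bias $p\le\delta$ is smallest when
$q=1/2$ and $p=\delta$.

\subsection{Communication Complexity}

In an $r$-round protocol the parties share a random string $W$, which includes
any private coins, and take turns sending messages $M_1,\ldots,M_r$. The
\emph{transcript} after $j$ rounds is $T_j=(W,M_1,\ldots,M_j)$, so $T_0=W$.
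The message $M_j$ is a function of $T_{j-1}$ and the sender's input. The
output is a function of $T_r$ and the input of the party who receives $M_r$.
Message lengths may depend on the history. If the protocol communicates at
most $C$ bits, then for each value of $W$ there are at most $2^C$ possible
transcripts. We use the usual rectangle property~\cite{KN97}.

\begin{fact}\label{fac:rect}
Fix the random string. If $(x,y)$ and $(x',y')$ produce the same transcript
after $j$ rounds, then $(x,y')$ produces it too.
\end{fact}

An \emph{execution} is a triple of random variables $(W,X,Y)$ in which $W$ is
distributed as the shared string and $X,Y\in[t]^k$ are the inputs. The inputs
may be correlated with each other and with $W$. For $S\subseteq[k]$, let
$\mu_S$ be the distribution of the execution in which $(X,Y)$ is independent
of $W$ and uniform over the $t^{2k-|S|}$ pairs that agree on $S$. If $\nu$ is
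the distribution of any execution in which $X_S=Y_S$ always holds, then by the
definition of divergence,
\begin{equation}\label{eqn:kl}
\kl{\nu}{\mu_S}=(2k-|S|)\log t-\h{X,Y\mid W}.
\end{equation}

\section{Lower Bounds on $\ExistsEqual$ and $\EqualityTesting$}\label{sect:lb}

Theorem~\ref{thm:main} is the lower bound of~\cite{HPZZ21} (Theorems~2 and~3
of the arXiv version). We derive it from the explicit
Theorem~\ref{thm:explicit}.

\begin{theorem}\label{thm:main}
Let $k,r\ge1$, $\perr=2^{-E}\le1/3$, and $t\ge4k/\perr$. Solving
$\ExistsEqual$ or $\EqualityTesting$ on $[t]^k$ in $r$ rounds with error
probability $\perr$ takes $\Omega(Ek^{1/r})$ bits. The same holds for
$\SetDisjointness$ and $\SetIntersection$ over a universe of size $kt$.
\end{theorem}

\begin{theorem}\label{thm:explicit}
Suppose an $r$-round protocol solves $\ExistsEqual$ on $[t]^k$ with $C$ bits
of communication and error probability $\perr$. If $\delta=\perr+k/t<1/2$,
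then
\[
C\;\ge\;\frac{\lfloor k^{1/r}\rfloor}{4}\,\log\frac{1}{4\delta(1-\delta)}.
\]
\end{theorem}

Theorem~\ref{thm:explicit} also shows that the $1/3$ in
Theorem~\ref{thm:main} can be any constant below $1/2$, if the constant in the
bound on $t$ is adjusted. For the rest of the section, fix an $r$-round
protocol with communication $C$, and let $n=\lfloor k^{1/r}\rfloor\ge1$.

\subsection{Structure of the Proof}

The protocol almost always answers \emph{yes} under $\mu_{\{i\}}$, for each
$i$, and almost always answers \emph{no} under $\mu_\emptyset$. We construct
two executions with the same output, one within divergence $2C/n$ of some
$\mu_{\{i\}}$ and the other within $2C/n$ of $\mu_\emptyset$. By
Fact~\ref{fac:event}, this is possible only if $C/n=\Omega(E)$.

The inputs start out equal on a set $S_0$ of $n^r$ coordinates. In round $j$
we keep them equal only on a block $S_j\subseteq S_{j-1}$ that is $n$ times
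smaller. To release the other coordinates, we give the receiver a fresh input
that is consistent with $S_j$ and with the \emph{earlier} messages, and only
then deliver $M_j$. Because of this timing, the round costs us only what
$M_j$ reveals about $S_j$. For well-chosen blocks these costs add up to
$O(C/n)$. After $r$ rounds one coordinate is left, and we have the first
execution. Releasing that coordinate, by resampling the party who does not
announce the output, gives the second.

\subsection{Resampling the Inputs}

\begin{lemma}\label{lem:resample}
Let $(W,X,Y)$ be an execution with $X_S=Y_S$, let $T$ be its transcript after
some fixed number of rounds, and let $S'\subseteq S$. Using fresh randomness,
draw $Y'$ from the conditional distribution of $Y$ given $(Y_{S'},T)$. Then
$X_{S'}=Y'_{S'}$, the execution $(W,X,Y')$ also produces $T$, and
\[
\h{X,Y'\mid W}+\h{X_{S'}\mid T}\;\ge\;\h{X,Y\mid W}+\h{X_S\mid T}.
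\]
The same holds with the roles of Alice and Bob exchanged.
\end{lemma}

\begin{proof}
By construction $Y'_{S'}=Y_{S'}=X_{S'}$. Moreover, $Y'$ produces $T$ when
paired with some input for Alice, so by Fact~\ref{fac:rect} it does so when
paired with $X$. Thus $T$ is a function of either execution. Since $T$
includes $W$, we have $\h{X,Y\mid W}=\h{X,T\mid W}+\h{Y\mid X,T}$, and likewise
for $Y'$. Subtracting,
\begin{align*}
\h{X,Y'\mid W}-\h{X,Y\mid W}
&=\h{Y'\mid X,T}-\h{Y\mid X,T}\\
&=\h{Y\mid Y_{S'},T}-\h{Y\mid X,T} &&\text{Choice of $Y'$.}\\
&\ge\h{Y\mid Y_{S'},T}-\h{Y\mid Y_S,T} &&\text{$X$ determines $Y_S$.}\\
&=\h{Y_S\mid T}-\h{Y_{S'}\mid T}. &&\text{Chain rule.}
\end{align*}
The lemma follows because $X_S=Y_S$.
\end{proof}

We now define the process. Let $S_0=[n^r]\subseteq[k]$, draw
$(W,X^{(0)},Y^{(0)})$ from $\mu_{S_0}$, and put $Z=X^{(0)}$. Note that $Z$ is
uniform on $[t]^k$ and independent of $T_0=W$. For $j=1,\ldots,r$, do the
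following to the pair $(X^{(j-1)},Y^{(j-1)})$.
\begin{enumerate}
\item The sender of round $j$ computes $M_j$ from $T_{j-1}$ and his or her
current input. This defines $T_j$.
\item Split $S_{j-1}$ into $n$ blocks of size $n^{r-j}$, and let $S_j$ be a
block $B$ that minimizes $\mi{Z_B}{T_j}$. This choice depends on the
distribution of $(Z,T_j)$ and not on the sampled values, so $S_j$ is a fixed
set.
\item Resample the receiver's input as in Lemma~\ref{lem:resample}, with
$S=S_{j-1}$, $S'=S_j$, and $T=T_{j-1}$. Call the resulting pair
$(X^{(j)},Y^{(j)})$.
\end{enumerate}
The \emph{cost} of round $j$ is $c_j=\mi{Z_{S_j}}{M_j\mid T_{j-1}}$.

\begin{invariant}\label{inv}
For $0\le j\le r$, the execution $(W,X^{(j)},Y^{(j)})$ produces $T_j$, both of
its inputs agree with $Z$ on $S_j$, and
\[
\h{X^{(j)},Y^{(j)}\mid W}+\h{Z_{S_j}\mid T_j}\;\ge\;2k\log t-\sum_{u=1}^{j}c_u.
\]
\end{invariant}

\begin{proof}
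When $j=0$ the two entropies are $(2k-|S_0|)\log t$ and $|S_0|\log t$. Assume
the invariant for $j-1$. Step~3 changes neither $T_{j-1}$ nor the sender's
input, so the new execution still produces $M_j$. By
Lemma~\ref{lem:resample}, its inputs agree with $Z$ on $S_j$, and
\[
\h{X^{(j)},Y^{(j)}\mid W}+\h{Z_{S_j}\mid T_{j-1}}
\;\ge\;\h{X^{(j-1)},Y^{(j-1)}\mid W}+\h{Z_{S_{j-1}}\mid T_{j-1}}.
\]
Finally, $\h{Z_{S_j}\mid T_j}=\h{Z_{S_j}\mid T_{j-1}}-c_j$.
\end{proof}

\begin{lemma}\label{lem:cost}
$\sum_{j=1}^r c_j\le 2C/n$.
\end{lemma}

\begin{proof}
Let $l_j=\h{M_j\mid T_{j-1}}$ and $d_j=\mi{Z_{S_j}}{T_j}$. Then $d_0=0$, and
$\sum_j l_j=\h{T_r\mid W}\le C$ because $T_r$ is a transcript of the protocol.
By Step~2, Fact~\ref{fac:superadd}, and the chain rule,
\[
n\,d_j\;\le\;\mi{Z_{S_{j-1}}}{T_j}\;\le\;d_{j-1}+l_j.
\]
Summing over $j\in[r]$ gives $(n-1)\sum_j d_j\le C$. Each $c_j$ is at most
$d_j$, by the chain rule, and also at most $l_j$. Hence
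$n\sum_j c_j\le(n-1)\sum_j d_j+\sum_j l_j\le 2C$.
\end{proof}

\subsection{A Lower Bound on $\ExistsEqual$}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By symmetry, suppose that Bob receives $M_r$. Write
$(X,Y)=(X^{(r)},Y^{(r)})$ and $S_r=\{i\}$. Obtain $X'$ by resampling Alice's
input as in Lemma~\ref{lem:resample}, with $S=\{i\}$, $S'=\emptyset$, and
$T=T_r$. That lemma, Invariant~\ref{inv}, and Lemma~\ref{lem:cost} give
\[
\h{X',Y\mid W}\;\ge\;\h{X,Y\mid W}+\h{Z_i\mid T_r}\;\ge\;2k\log t-2C/n.
\]
Let $\nu_1$ and $\nu_0$ be the distributions of $(W,X,Y)$ and $(W,X',Y)$.
Since $X_i=Y_i$ and $\h{Z_i\mid T_r}\le\log t$, Eqn.~(\ref{eqn:kl}) yields
\[
\kl{\nu_1}{\mu_{\{i\}}}\le 2C/n
\qquad\text{and}\qquad
\kl{\nu_0}{\mu_\emptyset}\le 2C/n.
\]

The two executions share $Y$ and $T_r$, so they have the same output. Hence
either \emph{no} has probability at least $1/2$ under $\nu_1$, or \emph{yes}
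has probability at least $1/2$ under $\nu_0$. On the other hand, \emph{no} has
probability at most $\perr\le\delta$ under $\mu_{\{i\}}$, where it is always
wrong. Under $\mu_\emptyset$ some coordinate agrees with probability at most
$k/t$, so \emph{yes} has probability at most $\perr+k/t=\delta$. In either
case Fact~\ref{fac:event} gives
$2C/n\ge\frac12\log\frac{1}{4\delta(1-\delta)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the reductions in Section~\ref{sect:intro}, it is enough to treat
$\ExistsEqual$. Here $\delta\le\frac54\perr\le\frac5{12}$, so
$4\delta(1-\delta)\le\min\{\frac{35}{36},\,5\cdot2^{-E}\}$ and
$\log\frac1{4\delta(1-\delta)}=\Omega(E)$. Now apply
Theorem~\ref{thm:explicit}, noting that
$\lfloor k^{1/r}\rfloor\ge k^{1/r}/2$.
\end{proof}

The bound in the abstract is Theorem~\ref{thm:explicit} with
$\delta\le2^{1-E}$; it is vacuous unless $E>3$.

\begin{remark}
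The proof in~\cite{HPZZ21} applies, when $E$ is large, to protocols that err
with probability $2^{-E}$ only on average over uniform inputs with
$t=2^{E/2}$. So does ours. Since $\mu_{\{i\}}\le t\mu_\emptyset$ pointwise,
such a protocol errs with probability at most $2^{-E/2}$ under $\mu_{\{i\}}$.
The last paragraph of the proof of Theorem~\ref{thm:explicit} then goes
through with $\delta=2k\cdot2^{-E/2}$, and gives $C\ge nE/16$ whenever
$E\ge4\log k+12$. This includes the range treated for $\ExistsEqual$
in~\cite{HPZZ21}. For $\EqualityTesting$ we may look at the answer for
coordinate $i$ alone. This replaces $k/t$ by $1/t$, and $E\ge12$ suffices.
\end{remark}

\section{Conclusions and Open Problems}\label{sect:conclusion}

The $\Omega(Ek^{1/r})$ tradeoff comes down to two observations. If the
receiver's input is resampled first, a message costs only what it reveals
about the coordinates still held equal. These coordinates can be chosen so
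that the total cost is an $O(k^{-1/r})$ fraction of the communication.

Our argument does not recover the $\Omega(k\log^{(r)}k)$ bound
of~\cite{ST13}, which is the stronger one when $E$ is small. Huang et al.\
suggested that their method could be extended to do so, and it would be
interesting to see whether resampling gives a short proof. They also asked
whether $\EqualityTesting$ has an $r$-round protocol with $O(Ek^{1/r})$
communication for all $r$ when $E\ge k$. Our proof treats $\EqualityTesting$
and $\ExistsEqual$ alike, so it cannot separate them.

\end{document}
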